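\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Exponential points and families of curves over hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

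\begin{abstract}
We prove Zilber's exponential-algebraic closedness conjecture, in every dimension, for varieties whose additive projection is a hypersurface that is not a cylinder in a rational direction. In particular, if an irreducible curve $C\subset(\C^*)^n$ lies in no translate of a proper subtorus, then $\exp^{-1}(C)$ meets every irreducible algebraic hypersurface of $\C^n$ that is not parallel to a rational hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\C^n\times(\C^*)^n$ be an irreducible closed subvariety, with coordinates $(z,w)$. It is \emph{free} if neither $m\cdot z$ nor $w^m$ is constant on $V$ for any nonzero $m\in\Z^n$. It is \emph{rotund} if for every integer matrix $A$, the image of $V$ under $(z,w)\mapsto(Az,w^A)$ has dimension at least the rank of $A$. An \emph{exponential point} is a point with $w_i=e^{z_i}$ for all $i$. The following conjecture originates in Zilber's work \cite{Zil05}.

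\begin{conjecture}[Exponential-algebraic closedness]\label{conj}
Every free and rotund variety $V\subset\C^n\times(\C^*)^n$ of dimension $n$ contains an exponential point.
\end{conjecture}

By Bays and Kirby \cite{BK}, it implies that the complex exponential field is quasiminimal.

Let $Z\subset\C^n$ be the Zariski closure of the projection of $V$. Brownawell and Masser \cite{BM} proved Conjecture \ref{conj} when $Z=\C^n$; see also \cite{AKM,DFT}. Mantova and Masser \cite{MM} proved it when $Z$ is a curve. Gallinaro \cite{Gal}, extending \cite{Zil02}, proved it when $V$ is the product of a linear space and a subvariety of $(\C^*)^n$.

We consider the first case beyond that of Brownawell and Masser: $Z$ is a hypersurface, so that $V$ is a family of curves over $Z$. Put
\[
\Lambda=\{m\in\Z^n\mid w^m\in\C(V)\text{ is algebraic over }\C(Z)\},\qquad H=\Lambda^\perp\subset\C^n .
\]
Then $H$ is a nonzero rational subspace. It is the Lie algebra of the smallest subtorus whose translates contain the components of a general fiber. We prove the following.

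\begin{mainthm}\label{thm:main}
Let $V\subset\C^n\times(\C^*)^n$ be a free variety of dimension $n$ such that $Z$ is a hypersurface. If $Z+H\neq Z$, then the exponential points are Zariski dense in $V$.
\end{mainthm}

The hypersurface may have any degree and any singularities at infinity. The curves may vary and degenerate arbitrarily, and no genericity of coefficients is assumed.

The proof rescales $\C^n$ so that $Z$ converges to a bihomogeneous hypersurface, and compares a component $P$ of the limit with the tropical rays of the fibers. A sign symmetry of $P$ leaves three possibilities, see Proposition \ref{prop:three}. If the real part of $P$ meets a ray transversally, we perturb lattice points, in the spirit of \cite{BM,AKM}. If $P$ is real with an irrational normal, we combine the open mapping theorem with the density of a period group. This idea is used for linear spaces in \cite{Zil02,Gal}; here it has to be applied on degenerating curves. If $P$ is a rational hyperplane, the difficulty is to stay away from the branch locus of the family. We do so by finite differences, as in the classical treatment of integer values of Puiseux series in Hilbert's irreducibility theorem.

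Theorem \ref{thm:main} does not cover every rotund variety over a hypersurface. If $Z+H=Z$ and $V$ is rotund, then some $w^m$ with $m\in\Lambda$ depends on variables that are absent from the equation of $Z$. An example is given by $z_3=z_2^2$, $w_2=z_1$, $w_3=z_1+1$. Such systems lead to iterated exponentials, and we do not treat them. Nor do we treat projections of higher codimension.

Call $Z$ a \emph{rational cylinder} if $Z+\C v=Z$ for some nonzero $v\in\Q^n$. Outside this case there is no condition on the fibers.

\begin{maincor}\label{cor:cylinder}
Conjecture \ref{conj} holds, with a Zariski dense set of exponential points, whenever $Z$ is a hypersurface that is not a rational cylinder.
\end{maincor}

For instance, the system
\[
z_1^2+z_2^2+z_3^2+z_4^2=1,\qquad e^{z_1}+e^{z_2}=z_3,\qquad e^{z_3}=z_1,\qquad e^{z_4}=z_2
\]
has a set of solutions that is Zariski dense in the quadric. For constant families, cylinders are allowed as well.

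\begin{maincor}\label{cor:product}
Let $C\subset(\C^*)^n$ be an irreducible curve that lies in no translate of a proper subtorus. Let $Z\subset\C^n$ be an irreducible hypersurface that is not a translate of a rational hyperplane. Then the exponential points are Zariski dense in $Z\times C$. In particular, Conjecture \ref{conj} holds for all products of a hypersurface and a curve.
\end{maincor}

\section{Hypersurfaces at infinity}

This section describes $V$ over large polydiscs in $Z$. We begin with two classical facts.

\begin{thm}[Ostrowski, Kolchin]\label{thm:logs}
Let $Y$ be an irreducible complex variety, and let $c_1,\dots,c_k\in\C(Y)^*$ be multiplicatively independent modulo $\C^*$. Then any local branches of $\log c_1,\dots,\log c_k$ are algebraically independent over $\C(Y)$.
\end{thm}

Indeed, by \cite{Kol}, an algebraic dependence gives $\sum a_i\log c_i\in\C(Y)$ for some nonzero $a\in\C^k$. Taking residues on a smooth projective model shows that the divisors of the $c_i$ are linearly dependent, which is impossible.

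\begin{lemma}[{cf.\ \cite[Chapter 5]{Hay}}]\label{lem:bloch}
Let $\varphi$ be holomorphic on the unit disc. If $e^\varphi$ is constant or takes each value at most $d$ times, then $|\varphi'(0)|$ is bounded in terms of $d$.
\end{lemma}

\begin{proof}
By Bloch's theorem, the image of $\varphi$ contains a disc of radius proportional to $|\varphi'(0)|$. A disc of radius greater than $\pi d$ contains $d+1$ points that are congruent modulo $2\pi i$.
\end{proof}

From now on $V$ is as in Theorem \ref{thm:main}. We fix a proper Zariski closed subset $V'\subset V$ and look for an exponential point outside it. Let $f$ be an irreducible equation of $Z$. The subgroup $\Lambda$ is saturated. After a change of coordinates in $\mathrm{GL}_n(\Z)$, we may therefore assume that $H=\C^h\times 0$ with $h\geq1$. Write $z=(z',z'')$ and $w=(w',w'')$ accordingly, and identify $\Z^h$ with $\Z^h\times0$. Then the coordinates of $w''$ are algebraic over $\C(Z)$, and $f$ involves $z'$.

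\begin{definition}
A \emph{ray} is a positive rational multiple of a nonzero vector
\[
-(\ord_{\mathfrak p}w_1,\dots,\ord_{\mathfrak p}w_n),
\]
where $\mathfrak p$ is a place of the one-variable function field $\C(V)/\C(Z)$.
\end{definition}

Up to scaling there are finitely many rays. They span $H$, because $w^m$ has no zeros or poles if and only if $m\in\Lambda$.

\begin{lemma}\label{lem:cover}
Let $m\in\Z^h$ be nonzero and put $t=w^m$. There are a dense affine open subset $Z_m\subset Z$, a connected finite \'etale cover $Y\to Z_m$, units $t_1,\dots,t_r$ on $Y$ with $r\geq1$, and a connected finite \'etale cover
\[
W\longrightarrow U=\{(y,t)\in Y\times\C^*\mid t\neq t_j(y)\text{ for all }j\},
\]
with a dominant morphism $W\to V\setminus V'$ compatible with $z$ and $t$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Each $\partial f/\partial z_i$ is either the zero polynomial or nowhere zero on $Z_m$.
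\item On $W$ we have $w''=c$ for a tuple $c$ of units on $Y$.
\item For some $d\geq1$, the points of $W$ over $(y,s^{-d})$, where $0<|s|^d\max_j|t_j(y)|<1$, are given by finitely many holomorphic branches
\[
w_i=s^{-d\rho_i}a_i(y,s).
\]
The $a_i$ extend holomorphically to $s=0$, and the $a_i(\cdot,0)$ are units on $Y$. The vectors $\rho$ that occur are exactly the rays with $m\cdot\rho=1$. The analogous statement holds near $t=0$, with $-m$ in place of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(z,t):V\to Z\times\C^*$ is dominant and generically finite. Over the complement of a hypersurface it is thus finite \'etale, with source disjoint from $V'$. After shrinking $Z$, we may define this hypersurface by a monic polynomial in $t$ of positive degree with invertible constant term.

Choose a finite extension of $\C(Z)$ that splits this polynomial and the minimal polynomials of the coordinates of $w''$. Enlarge it so that the Puiseux expansions of $w$ at $t=0$ and $t=\infty$ are defined over it. Let $Y$ be the normalization in this extension, and let $W$ be a component of the pulled back cover. After shrinking $Z$ again, $Y$ is \'etale and (a), (b) hold.

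For suitable $d$, the normalized pullback of $W$ under $t=s^{-d}$ is \'etale and split over the generic point of $s=0$. A further shrinking makes this true over all of $Y\times\{0\}$ and makes the leading coefficients invertible. The resulting sections extend over the discs in (c), since the cover is unramified there. Finally, the places with $m\cdot\rho>0$ are exactly the poles of $t$.
\end{proof}

Fix an integer $M>\deg f$. For a large real parameter $S$, put
\[
R=S^M,\qquad \sigma_S(z)=(z'/R,\ z''/S).
\]
All limits below are taken as $S\to\infty$, and implied constants do not depend on $S$.

Give $z'$ weight $M$ and $z''$ weight $1$, and let $f_0$ be the part of $f$ of highest weight. By the choice of $M$, it is homogeneous in $z'$ and in $z''$ separately, and it has positive degree in $z'$. Fix an irreducible factor $g$ of $f_0$ that involves $z'$, and put
\[
P=\{g=0\}.
\]
The polynomial $g$ is again bihomogeneous.

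Let $B_m\subset\C^n$ be the fiber over $\epsilon=0$ of the Zariski closure of
\[
\{(\sigma_{1/\epsilon}(z),\epsilon)\mid z\in Z\setminus Z_m,\ \epsilon\in\C^*\}.
\]
It has dimension at most $n-2$.

\begin{definition}
A point of $P$ is \emph{general} if it lies on no other component of $\{f_0=0\}$ and on none of the countably many sets $B_m$.
\end{definition}

A superscript $\flat$ will denote deletion of the first coordinate. Thus $\sigma_S^\flat$ acts on the space $\C^{n-1}$ with coordinates indexed by $2,\dots,n$.

\begin{lemma}\label{lem:sheet}
Let $p=(p_1,a)\in P$ be general, with $\partial g/\partial z_1(p)\neq0$, and fix $m$ as in Lemma \ref{lem:cover}. There are a polydisc $\Omega\subset\C^{n-1}$ around $a$, an integer $q\geq1$ and a function $G(\xi,\epsilon)$, holomorphic near $\overline\Omega\times\{0\}$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Near $p$, the hypersurface $P$ is the graph of $G(\cdot,0)$.
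\item Put $G_S(\xi)=G(\xi,S^{-1/q})$. For large $S$, the map
\[
z_S(\xi)=\sigma_S^{-1}(G_S(\xi),\xi)
\]
sends $\Omega$ to $Z_m$ and has a holomorphic lift $y_S:\Omega\to Y$.
\item For each regular function $\varphi$ on $Y$, we have $\varphi(y_S(\xi))=S^b u(\xi,S^{-1/q})$ with $b\in\Q$ and $u$ holomorphic near $\overline\Omega\times\{0\}$. If $\varphi$ is a unit, then $u$ can be chosen nowhere zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $f(\sigma_{1/\epsilon}^{-1}z)$ by a power of $\epsilon$ gives a polynomial that specializes to $f_0$ at $\epsilon=0$. By Weierstrass preparation, its zero set near $(p,0)$ is finite over a polydisc in the variables $(\xi,\epsilon)$. Since $p\notin B_m$, its points with $\epsilon\neq0$ correspond to points of $Z_m$. By Lemma \ref{lem:cover}(a), the projection is unramified there.

This cover and the pullback of $Y$ become trivial once we replace $\epsilon$ by a suitable root. The first coordinate of a section is bounded, so it extends across $\epsilon=0$. This gives (a) and (b). A regular function on $Y$ is integral over $\mathcal O(Z_m)$, so it is meromorphic along $\epsilon=0$. If it is a unit, its divisor is a multiple of $\{\epsilon=0\}$. This gives (c).
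\end{proof}

\begin{lemma}\label{lem:est}
In the situation of Lemma \ref{lem:sheet}, the following estimates hold uniformly in $\xi\in\Omega$.
\begin{enumerate}[label=(\alph*)]
\item Fix $N$. If $|t/t_j(y_S(\xi))-1|\geq S^{-N}$ for all $j$, then every point of $W$ over $(y_S(\xi),t)$ satisfies
\[
\log|w_i|=O\bigl(\log S+\bigl|\log|t|\bigr|\bigr).
\]
\item There is $K$ such that on $\Omega\times\{\re\tau\geq K\log S\}$, every branch of $w$ over $(y_S(\xi),e^\tau)$ has a holomorphic logarithm
\[
\log w=\rho\tau+O(\log S),
\]
where $\rho$ is a ray with $m\cdot\rho=1$. Every such ray occurs. For $\re\tau\leq-K\log S$ the same estimate holds, where now $-\rho$ is a ray and $m\cdot\rho=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $w_i^{\pm1}$ satisfy monic equations over $\mathcal O(U)$. Under the hypothesis of (a), Lemma \ref{lem:sheet}(c) bounds the coefficients by a fixed power of $S\max(|t|,|t|^{-1})$. This proves (a).

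For (b) we use Lemma \ref{lem:cover}(c). Each $a_i(y,\cdot)$ has no zeros on its disc of definition. By B\'ezout's theorem, it is constant or takes each value a number of times bounded independently of $y$. By Lemma \ref{lem:bloch}, $\log a_i(y,s)-\log a_i(y,0)$ is uniformly bounded on the disc of half the radius. It remains to note that $\log a_i(y_S(\xi),0)$ and $\log t_j(y_S(\xi))$ have branches of size $O(\log S)$.
\end{proof}

\section{The proof}

We first divide the problem into three cases, and then construct an exponential point in each of them.

\begin{proposition}\label{prop:three}
At least one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item There are a ray $\rho$, a vector $v\in\R^n$ and $s_0\in\C$ with $\re s_0>0$, such that $p=iv+s_0\rho$ is a general point of $P$ and $\partial_\rho g(p)\neq0$.
\item There is a general point $p\in P\cap i\R^n$ such that $\nabla_{z'}g(p)$ is a nonzero multiple of a real vector $\ell\in\R^h$ that is not proportional to a rational vector.
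\item $P=\{m\cdot z'=0\}$ for some nonzero $m\in\Z^h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (III) fails. For each nonzero $m\in\Z^h$, the condition $\nabla_{z'}g\in\C m$ then defines a proper subvariety of $P$. Otherwise the derivatives of $g$ along $m^\perp\subset\C^h$ would vanish on $P$, and hence identically for degree reasons. So $g$ would be a polynomial in $m\cdot z'$ and $z''$. Being irreducible and bihomogeneous, it would be a multiple of $m\cdot z'$.

Since the rays span $H$, there is a ray $\rho$ with $\partial_\rho g\neq0$. Let $E\subset P$ be the union of the subvarieties just considered, the zero set of $\partial_\rho g$ and the set of points that are not general. Enlarge $E$ so that it is stable under $(z',z'')\mapsto(-z',z'')$. It is a countable union of varieties of dimension at most $n-2$. Hence $E+\C\rho$ lies in a countable union of proper subvarieties of $\C^n$. For almost all $v\in\R^n$, the polynomial $s\mapsto g(iv+s\rho)$ is therefore nonconstant, and each of its roots gives a point of $P\setminus E$.

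Suppose that one such root has nonzero real part. Since $\rho\in H$ and $g$ is bihomogeneous, we may replace $(v',v'',s)$ by $(-v',v'',-s)$. So we may assume that the real part is positive, and (I) holds.

Otherwise, fix one of these $v$ and a root. The root is simple, so it extends to a real analytic function $s(v)$ nearby. By continuity, this function is purely imaginary. The map $v\mapsto iv+s(v)\rho$ takes values in $P\cap i\R^n$, and it has rank $n-1$, as one sees modulo $\rho$. Hence the tangent hyperplane of $P$ at the chosen point is defined over $\R$. As this point is not in $E$, we obtain (II).
\end{proof}

In cases (I) and (II), we permute the coordinates of $z'$ so that $\partial g/\partial z_1(p)\neq0$. Lemma \ref{lem:sheet} then applies at $p=(p_1,a)$ for every $m$.

\begin{proposition}\label{prop:I}
In case (I), $V\setminus V'$ contains an exponential point.
\end{proposition}

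\begin{proof}
Choose $m\in\Z^h$ with $m\cdot\rho>0$, and rescale $\rho$ and $s_0$ so that $m\cdot\rho=1$. Let $s$ range over a small disc around $s_0$ in the right half-plane. Lemma \ref{lem:est}(b) gives a branch $w_S(\xi,s)$ over $(y_S(\xi),e^{Rs})$ with $\log w_S=Rs\rho+O(\log S)$. Therefore
\[
\Phi_S(\xi,s)=\sigma_S\bigl(z_S(\xi)-\log w_S(\xi,s)\bigr)
\]
converges uniformly to $(G(\xi,0),\xi)-s\rho$. Since $\rho$ is transverse to $P$, the limit is a local biholomorphism at $(a,s_0)$, with value $iv$.

For large $S$, the image of $\Phi_S$ thus contains a fixed ball around $iv$. For large $S$ this ball meets the lattice $\sigma_S(2\pi i\Z^n)$. A preimage of a lattice point gives an exponential point.
\end{proof}

\begin{proposition}\label{prop:II}
In case (II), $V\setminus V'$ contains an exponential point.
\end{proposition}

\begin{proof}
Normalize $\ell_1=1$, so that $\partial G/\partial\xi_j(a,0)=-\ell_j$ for $2\leq j\leq h$. Choose a nonzero $m\in\Z^h$ in the smallest rational subspace containing $\ell$, with direction sufficiently close to that of $\ell$. Then
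\begin{equation}\label{eq:hull}
\nu\in\Q^h,\quad \ell\cdot\nu=0\quad\Longrightarrow\quad m\cdot\nu=0,
\end{equation}
and $m\cdot\rho$ has the same sign as $\ell\cdot\rho$ for every ray $\rho$. We let $S$ tend to infinity along a sequence and pass to subsequences freely.

\smallskip
\emph{Step 1: a strip in the fiber.}
By Lemma \ref{lem:sheet}(c), after shrinking $\Omega$, the arguments of the $t_j(y_S(\xi))$ lie in fixed short arcs for large $S$. Hence there are $\theta\in\R$ and $0<\kappa<1$ such that $(y_S(\xi),e^\tau)\in U$ whenever $|\im\tau-\theta|<2\kappa$. Choose a branch of $w$ on the product of $\Omega$ and this strip, and a holomorphic logarithm $L(\xi,\tau)$ of it.

Consider a coordinate disc in $\xi$, or a disc of radius at most $1$ in $\tau$. On it, each $w_i$ is constant or takes each value a bounded number of times. This follows from B\'ezout's theorem, since $(z^\flat,t)$ are local coordinates on $W$. After shrinking $\Omega$ again, Lemma \ref{lem:bloch} gives
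\begin{equation}\label{eq:lip}
\partial L/\partial\xi=O(1),\qquad\partial L/\partial\tau=O(1)\qquad\text{for }\xi\in\Omega,\ |\im\tau-\theta|<\kappa .
\end{equation}
By Lemma \ref{lem:est}(b) and \eqref{eq:lip}, we can choose the logarithm so that $L=O(\log S+|\tau|)$ and
\[
L=\rho_\pm\tau+O(\log S)\qquad\text{for }\pm\re\tau\geq K\log S .
\]
Here $\rho_+$ and $-\rho_-$ are rays, which we may take independent of $S$, and $m\cdot\rho_\pm=1$. In particular $\ell\cdot\rho_\pm>0$.

\smallskip
\emph{Step 2: all equations but one.}
Choose $k=k_S\in\Z^{n-1}$ with $\sigma_S^\flat(2\pi ik)\to a$. This is possible because $a$ is purely imaginary. For $\tau$ in the strip with $|\tau|\leq\varepsilon_0R$, consider the equation
\begin{equation}\label{eq:fix}
\xi=\sigma_S^\flat\bigl(2\pi ik+L^\flat(\xi,\tau)\bigr).
\end{equation}
Its right-hand side is within $O(\varepsilon_0)+o(1)$ of $a$; here we use that the last $n-h$ coordinates of $L$ are $O(\log S)$ and independent of $\tau$. Its Lipschitz constant in $\xi$ is $O(1/S)$. For small $\varepsilon_0$ and large $S$, there is thus a unique solution $\xi_k(\tau)\in\Omega$, and it is holomorphic in $\tau$. At the corresponding point of $V\setminus V'$, we have $w_i=e^{z_i}$ for $i\geq2$. The remaining equation is
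\[
E_k(\tau):=L_1(\xi_k(\tau),\tau)-R\,G_S(\xi_k(\tau))\in2\pi i\Z .
\]

\smallskip
\emph{Step 3: the real part of the last equation.}
For each small $\varepsilon>0$, we have
\[
\frac{E_k(\pm\varepsilon R+i\theta)}{R}\longrightarrow\pm\varepsilon\rho_{\pm,1}-G(a\pm\varepsilon\rho_\pm^\flat,0)
=-p_1\pm\varepsilon\,\ell\cdot\rho_\pm+O(\varepsilon^2).
\]
Since $\re p_1=0$, the function $\re E_k$ changes sign between these two points for large $S$. As $\varepsilon$ is arbitrary, there are points $\tau_S=o(R)$ with $\im\tau_S=\theta$ and $\re E_k(\tau_S)=0$. Then $\xi_S:=\xi_k(\tau_S)$ tends to $a$. We may assume that $e^{E_k(\tau_S)}\to e^{i\alpha}$ for some $\alpha\in\R$.

\smallskip
\emph{Step 4: a limit curve.}
By \eqref{eq:lip}, we may also assume that the $H$-valued functions
\[
\lambda_S(\zeta)=L(\xi_S,\tau_S+\zeta)-L(\xi_S,\tau_S),\qquad|\zeta|<\kappa,
\]
converge locally uniformly to a function $\lambda$. It satisfies $\lambda(0)=0$ and $m\cdot\lambda(\zeta)=\zeta$. We claim that $\ell\cdot\lambda$ is not constant.

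The functions $e^{\lambda_{S,i}(\zeta)}$ and $e^\zeta$ satisfy a nonzero polynomial relation of bounded degree. Normalizing the coefficients and passing to the limit shows that $\gamma_i=e^{\lambda_i}$ is algebraic over $\C(e^\zeta)$. So $\gamma_1,\dots,\gamma_h$ are meromorphic functions on a compact Riemann surface, and $\gamma^m=e^\zeta$ is nonconstant. At a pole of $\gamma^m$, the vector $\nu=(\ord\gamma_i)_i$ satisfies $m\cdot\nu\neq0$. By \eqref{eq:hull}, the residue $\ell\cdot\nu$ of $\sum\ell_i\,d\gamma_i/\gamma_i$ is nonzero. This proves the claim.

\smallskip
\emph{Step 5: the imaginary part.}
Fix $b=(b_2,\dots,b_h,0,\dots,0)\in\Z^{n-1}$ and put $\delta=\xi_{k+b}(\tau_S+\zeta)-\xi_S$. By \eqref{eq:lip} and \eqref{eq:fix},
\[
\delta=\sigma_S^\flat\bigl(2\pi ib+\lambda_S^\flat(\zeta)+O(|\delta|)\bigr).
\]
The last $n-h$ coordinates of $b$ and $\lambda_S$ vanish. It follows first that $\delta=O(1/R)$, and then that $R\delta\to2\pi ib+\lambda^\flat(\zeta)$. Since $\xi_S\to a$, we obtain
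\[
E_{k+b}(\tau_S+\zeta)-E_k(\tau_S)\longrightarrow\ell\cdot\lambda(\zeta)+2\pi i\sum_{j=2}^h\ell_jb_j ,
\]
locally uniformly in $\zeta$.

The image of $\ell\cdot\lambda$ contains a neighborhood of $0$. The group $\Z+\sum_j\ell_j\Z$ is dense in $\R$, because $\ell$ is not rational. So we can choose $b$ such that the nonconstant function
\[
\exp\Bigl(i\alpha+\ell\cdot\lambda(\zeta)+2\pi i\sum_{j=2}^h\ell_jb_j\Bigr)-1
\]
has a zero in $|\zeta|<\kappa$. By Hurwitz's theorem, so does $\exp E_{k+b}(\tau_S+\zeta)-1$ for large $S$.
\end{proof}

In case (III), a change of coordinates in $\mathrm{GL}_h(\Z)$ gives $P=\{z_1=0\}$. Take $t=w_1$, and apply Lemma \ref{lem:sheet} at a general point $(0,a)$ with $a\in i\R^{n-1}$. Then $G(\cdot,0)=0$, so that
\begin{equation}\label{eq:small}
z_1=O(RS^{-1/q})\qquad\text{on }z_S(\Omega).
\end{equation}
On this sheet we use the logarithms of $c$ and $t_j$ provided by Lemma \ref{lem:sheet}(c), and put
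\[
x'=(z_2,\dots,z_h),\qquad x''=z''-\log c,\qquad\psi_j=z_1-\log t_j .
\]
Write $x=(x',x'')$. Since $\sigma_S^\flat(x)=\xi+o(1)$, we can use $x$ as a coordinate, with $\sigma_S^\flat(x)$ in a fixed polydisc around $a$. By \eqref{eq:small} and Cauchy's estimates,
\begin{equation}\label{eq:grad}
\nabla_{x'}z_1=O(S^{-1/q}),\qquad\nabla_{x'}\psi_j=O(S^{-1/q}).
\end{equation}

Let $\|\psi\|$ denote the distance from $\psi\in\C$ to $2\pi i\Z$. The pair $(y_S,e^{z_1})$ lies in $U$ exactly when all $\|\psi_j\|$ are nonzero. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:avoid}
There are a constant $N$ and, for all large $S$, a point $x_S\in i\R^{h-1}\times2\pi i\Z^{n-h}$ with the following properties. The points $\sigma_S^\flat(x_S)$ converge to an interior point of the coordinate polydisc, and
\[
\|\psi_j(x',x_S'')\|\geq S^{-N}\qquad\text{for all }j\text{ and all }x'\text{ with }|x'-x_S'|\leq(\log S)^{5/2}.
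\]
\end{lemma}

\begin{proposition}\label{prop:III}
In case (III), $V\setminus V'$ contains an exponential point.
\end{proposition}

\begin{proof}
Put $A=\log S+|\re z_1(x_S)|$, and consider the ball
\[
\mathbb B=\{(x',x_S'')\mid|x'-x_S'|\leq A\log S\}.
\]
By \eqref{eq:small}, its radius is $o(R)$, so it lies in the coordinate domain. By \eqref{eq:grad}, $z_1$ varies by $o(A)$ on $\mathbb B$.

We claim that $\|\psi_j\|\geq S^{-N}$ on $\mathbb B$ for all $j$. If $A\leq(\log S)^{3/2}$, this is Lemma \ref{lem:avoid}. Otherwise $|\re\psi_j|\geq A/2$ on $\mathbb B$, since $\log t_j=O(\log S)$.

Thus $(y_S,e^{z_1})$ maps $\mathbb B$ to $U$, and it lifts holomorphically to $W$. Along the lift we have $w_1=e^{z_1}$. We also have $w''=c=e^{z''}$, because $x_S''\in2\pi i\Z^{n-h}$. If $h=1$, we are done.

For $h\geq2$, Lemma \ref{lem:est}(a) gives $\log|w_i|=O(A)$ on $\mathbb B$. By the Borel--Carath\'eodory inequality, $(w_2,\dots,w_h)$ has a holomorphic logarithm $L(x')$ that is $O(A)$ on the concentric ball of half the radius. Choose $k\in\Z^{h-1}$ with $2\pi ik=x_S'+O(1)$. For large $S$, the map
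\[
x'\longmapsto2\pi ik+L(x')
\]
sends this smaller ball to itself. By Brouwer's theorem it has a fixed point. There $w_i=e^{z_i}$ also holds for $2\leq i\leq h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:three}, \ref{prop:I}, \ref{prop:II} and \ref{prop:III}, there is an exponential point in $V\setminus V'$. The proper closed subset $V'$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cylinder}]
The space $H$ is rational and nonzero. So $Z+H\neq Z$ unless $Z$ is a rational cylinder.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
The hypotheses say exactly that $Z\times C$ is free. A function on $C$ that is algebraic over $\C(Z)$ is constant. Hence $\Lambda=0$ and $H=\C^n$, and Theorem \ref{thm:main} applies.
\end{proof}

\appendix

\section{Avoiding the branch locus}

Here we prove Lemma \ref{lem:avoid}, keeping the notation of case (III). This is the only place where the freeness of $V$ is used.

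Put $\eta=\sigma_S^\flat(x)$. We shrink the polydisc around $a$ in which $\eta$ varies whenever necessary.

\begin{definition}
A scalar or vector valued function of $(x,S)$ is \emph{tame} if it has the form
\[
S^b\,u\bigl(\eta,\ S^{-1/q},\ S^{-1/q}\log S\bigr),
\]
where $b\in\Q$ and $u$ is holomorphic near $(a,0,0)$.
\end{definition}

By Lemma \ref{lem:sheet}(c), the difference $\eta-\xi=(0,-S^{-1}\log c)$ is a holomorphic function of $\xi$, $S^{-1/q}$ and $S^{-1/q}\log S$. It vanishes when the last two variables do. By the implicit function theorem, $\xi$ is a holomorphic function of $\eta$ and these two variables. Hence the $\psi_j$ are tame, and so are all their derivatives with respect to $x$.

A tame function that is not identically zero has the form
\begin{equation}\label{eq:lead}
S^\beta(\log S)^\mu\bigl(u_0(\eta)+o(1)\bigr),
\end{equation}
uniformly near $a$, where the \emph{leading coefficient} $u_0$ is holomorphic and not identically zero. To see this, expand $u$ in its last two variables. Among the nonzero terms of lowest total degree, take the one with the highest power of $\log S$.

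Put $D=M+1$. Since $\psi_j=O(R)$, all derivatives of $\psi_j$ of order $D$ with respect to $x$ are $O(R/S^D)=o(1)$.

\begin{proposition}\label{prop:nonpoly}
For each $j$, some derivative of $\psi_j$ of order $D$ with respect to $x$ is not identically zero.
\end{proposition}

\begin{proof}
Suppose not, and fix one large value of $S$. Then there is a polynomial $Q$ such that
\[
z_1-\log t_j=Q(x',z''-\log c)
\]
on an open subset of $Y$. As $V$ is free, the coordinates of $c$ are multiplicatively independent modulo constants. The displayed identity and Theorem \ref{thm:logs} show that this independence is lost when we add $t_j$. So $\log t_j=b\cdot\log c+\gamma$ with $b\in\Q^{n-h}$ and $\gamma\in\C$.

Applying Theorem \ref{thm:logs} again, we find that
\[
z_1-b\cdot X-\gamma=Q(x',z''-X)
\]
holds in the polynomial ring $\C(Y)[X]$. Substituting $X=z''$ gives the identity
\[
z_1-b\cdot z''-\gamma=Q(z_2,\dots,z_h,0)\qquad\text{on }Z.
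\]
Now evaluate this fixed identity on $z_S(\Omega)$ and let $S\to\infty$. The left-hand side is $o(R)$, by \eqref{eq:small} and because $M\geq2$. On the other hand, $(z_2,\dots,z_h)/R$ ranges over a fixed open set. So the right-hand side is a constant polynomial. Then $z_1-b\cdot z''$ is constant on $Z$, which contradicts freeness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:avoid}]
By Proposition \ref{prop:nonpoly}, there is $v\in\Z^{n-1}$ such that none of the functions $\partial_v^D\psi_j$ is identically zero. Let $J$ be the set of $j$ for which $\nabla_{x'}\psi_j$ is not identically zero. Choose $v'\in\R^{h-1}$ whose pairing with the leading coefficient of $\nabla_{x'}\psi_j$ is not identically zero for any $j\in J$. Then choose a purely imaginary $a^*$ near $a$ at which these pairings and the leading coefficients of the $\partial_v^D\psi_j$ are all nonzero.

By \eqref{eq:lead} and \eqref{eq:grad}, for points $x$ with $\sigma_S^\flat(x)\to a^*$ we have
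\begin{align}
\partial_v^D\psi_j&=\alpha_j(S)(1+o(1))&&\text{for all }j,\label{eq:A}\\
\partial_{v'}\psi_j&=\beta_j(S)(1+o(1)),\quad\nabla_{x'}\psi_j=O(|\beta_j(S)|)&&\text{for }j\in J.\label{eq:B}
\end{align}
Here, for some constant $N_0$,
\[
S^{-N_0}\leq|\alpha_j|=o(1),\qquad S^{-N_0}\leq|\beta_j|=O(S^{-1/q}).
\]
Put $N=N_0+1$.

We first find a lattice point at which all $\|\psi_j\|\geq S^{-N}$. By van der Waerden's theorem, there is $T$ such that every coloring of $\{0,\dots,T\}$ with $r$ colors has a monochromatic arithmetic progression of length $D+1$. Choose $x_0\in2\pi i\Z^{n-1}$ with $\sigma_S^\flat(x_0)\to a^*$. Suppose that for each $\nu\in\{0,\dots,T\}$ there is $j$ with
\[
\|\psi_j(x_0+2\pi i\nu v)\|<S^{-N}.
\]
Then a single $j$ works along a progression of length $D+1$, with common difference $d\leq T$. The $D$-th finite difference of $\psi_j$ along this progression is within $2^DS^{-N}$ of $2\pi i\Z$. By \eqref{eq:A}, it equals $(2\pi id)^D\alpha_j(1+o(1))$. This quantity tends to $0$ and has absolute value at least $S^{-N_0}$, which is a contradiction for large $S$. So one of these lattice points, say $x_1$, satisfies $\|\psi_j(x_1)\|\geq S^{-N}$ for all $j$.

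For $j\notin J$, the function $\psi_j$ does not depend on $x'$, so this bound persists when $x'$ moves. For the other indices, consider the points
\[
x_1+i\nu(\log S)^3(v',0),\qquad\nu=0,\dots,r .
\]
Fix $j\in J$. By \eqref{eq:B}, the values of $\psi_j$ at two of these points differ by $o(1)$, and by at least $\frac12|\beta_j|(\log S)^3$. So at most one of the values is within $\frac15|\beta_j|(\log S)^3$ of $2\pi i\Z$. Since $|J|\leq r$, one of the points, say $x_S$, satisfies
\[
\|\psi_j(x_S)\|\geq\tfrac15|\beta_j|(\log S)^3\qquad\text{for all }j\in J .
\]
By \eqref{eq:B} again, $\psi_j$ varies by only $O(|\beta_j|(\log S)^{5/2})$ on the ball $|x'-x_S'|\leq(\log S)^{5/2}$. Hence $\|\psi_j\|\geq S^{-N}$ on this ball. Finally, $x_S'$ is purely imaginary and $x_S''=x_1''\in2\pi i\Z^{n-h}$.
\end{proof}

\begin{remark}
The multiplicative half of freeness cannot be dropped from Theorem \ref{thm:main}. The surface defined by $2\pi iz_1=z_2^2$ and $w_2=1$ satisfies all the other hypotheses, but each of its exponential points has $w_1=1$. In this example $z_1$ is a polynomial in $z_2-\log w_2$, which is the kind of identity that Proposition \ref{prop:nonpoly} rules out.
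\end{remark}

\end{document}
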